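\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sup}{Sup}

\begin{document}

\title{Reconstruction Codes for Deletions and Insertions:\\ Short Proofs from First Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Ge proved that the $t$-deletion balls of two sequences never share more elements than their $t$-insertion balls. Hence a code that can be reconstructed from $N$ reads after $t$ insertions can also be reconstructed from $N$ reads after $t$ deletions. The known proofs glue the two sequences along a common subsequence and then verify that the gluing is injective. We simplify this theorem and its two companions.
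\begin{itemize}
\item We prove the inequality, for sequences of arbitrary lengths, by an induction that consists of four set inclusions and uses no other result.
\item We give a compact proof of the separation between the two channels when $N$ has order $n^{t-1}$.
\item We derive the redundancy bounds for $t=2$ and $N\in\{2,3,4,5\}$ from one structural lemma. For $N=3$, this lowers the bound from $3\log n+O(1)$ to $2\log n+2\log\log n+O(1)$.
\end{itemize}
\end{abstract}

\section{Introduction}
In Levenshtein's reconstruction problem \cite{Lev01}, a receiver sees several different corrupted copies of one sequence. \emph{Reconstruction codes} \cite{Cai,Chrisnata} use these extra reads to save redundancy. Write $\rho(n,q,N;\mathcal B)$ for the least redundancy of a $q$-ary code of length $n$ in which any two error balls $\mathcal B(\bm x)$ and $\mathcal B(\bm y)$ share fewer than $N$ elements. We consider the $t$-deletion ball $\mathcal D_t$ and the $t$-insertion ball $\mathcal I_t$.

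Sun and Ge \cite{SG} proved three theorems about these quantities. The first, which we treat as the main theorem, says that all $q$-ary sequences $\bm x,\bm y$ of length $n$ satisfy
\begin{equation}\label{eq:main}
|\mathcal D_t(\bm x)\cap\mathcal D_t(\bm y)|\le|\mathcal I_t(\bm x)\cap\mathcal I_t(\bm y)|.
\end{equation}
The second shows that insertions can require unboundedly more redundancy than deletions. The third bounds the redundancy for two errors and two to five reads. Three lines of earlier work are relevant.

The first line proves (\ref{eq:main}) by an injection. Alon et al.\ \cite[Proposition 2]{Alon} mapped longest common subsequences to shortest common supersequences, by gluing $\bm x$ and $\bm y$ along the leftmost copies of the subsequence. In that extremal case the gluing is easy to undo. For shorter subsequences injectivity is more delicate, and Sun and Ge \cite[Theorem 1]{SG} established it by tracking the position of a symbol in two glued sequences. Lin \cite[Theorem 1.4]{Lin} used the same map for sequences of unequal lengths, with a case analysis of the indices of four leftmost embeddings. These are the only proofs of (\ref{eq:main}) that we know.

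The second line bounds each side of (\ref{eq:main}) separately, by recursion on the first symbol. This technique appears in \cite{Lev01,Sala}. Recently Sun and Ge \cite{SG26} applied it to common subsequences, maximal common subsequences and minimal common supersequences, and Lin \cite{Lin} applied it to the last of these. The estimates of \cite{SG26} generalize the upper bounds behind the second theorem of \cite{SG}.

The third line concerns two errors. The codes of \cite{SG23,Ye,SG} come from classifying the pairs with a large intersection and designing checks against each type. On the existential side, Alon et al.\ \cite[Section 3]{Alon} showed that well-separated edits in nonrepeating sequences leave a unique shortest common supersequence. En Gad \cite{EnGad} obtained redundancy $3\log n+O(\log\log n)$ even for $N=1$, by a considerably longer argument than the one given here for $N=2$.

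Our main observation is that the first-symbol recursions for the two sides of (\ref{eq:main}) can be compared with each other, term by term. No map has to be defined and no position has to be tracked. The injectivity argument is replaced by the fact that sequences with different first symbols are different. Drawing the supersequence recursion as a graph then leads to the other two theorems.

Section \ref{sec:notation} fixes notation and lists the results. Section \ref{sec:connection} contains the entire proof of the main theorem. Sections \ref{sec:distinction} and \ref{sec:codes} treat the two companion theorems and are not needed for it.

\section{Notations and Problem Statement}\label{sec:notation}

\subsection{Basic Notations}
Put $[i,j]=\{i,\dots,j\}$ and $\Sigma_q=[0,q-1]$, where $q\ge2$. All sequences are over $\Sigma_q$, and they may be empty. The length of $\bm x$ is $|\bm x|$, and $\bm x_{[i,j]}$ is the substring $x_i\cdots x_j$. If $\bm z$ arises from $\bm x$ by deleting symbols, then $\bm z$ is a \emph{subsequence} of $\bm x$ and $\bm x$ is a \emph{supersequence} of $\bm z$. We write $\bm u\circ\mathcal S=\{\bm u\bm z:\bm z\in\mathcal S\}$, and $\sqcup$ denotes a disjoint union.

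For an integer $k$, let $\Sub_k(\bm x,\bm y)$ and $\Sup_k(\bm x,\bm y)$ be the sets of common subsequences and of common supersequences of $\bm x$ and $\bm y$ that have length $k$. Both are empty if $k<0$.

A \emph{run} is a maximal constant substring. A sequence is \emph{$p$-periodic} if any two of its symbols at distance $p$ agree. Logarithms are binary, and implied constants depend only on $q$ and $t$.

\subsection{Reconstruction Codes}
For $\bm x\in\Sigma_q^n$, the ball $\mathcal D_t(\bm x)$ consists of its subsequences of length $n-t$, and $\mathcal I_t(\bm x)$ consists of its supersequences of length $n+t$.

\begin{definition}
A set $\mathcal C\subseteq\Sigma_q^n$ is an \emph{$(n,q,N;\mathcal B)$-reconstruction code} if $|\mathcal B(\bm x)\cap\mathcal B(\bm y)|<N$ for all distinct $\bm x,\bm y\in\mathcal C$. Its \emph{redundancy} is $n\log q-\log|\mathcal C|$, and $\rho(n,q,N;\mathcal B)$ is the least redundancy of such a code.
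\end{definition}

\subsection{Our Contributions}
\begin{itemize}
\item Theorem \ref{thm:connection} contains \cite[Theorem 1]{SG} and its extension to unequal lengths in \cite{Lin}. The proof is our main contribution.
\item Theorem \ref{thm:distinction} is \cite[Theorem 2]{SG}. We reduce its deletion part to one inclusion and one average. Its insertion part follows the strategy of \cite{SG26}, for which we claim no novelty.
\item Theorem \ref{thm:codes} implies \cite[Theorem 5]{SG}, with a smaller leading coefficient for $N=3$. The proof needs no classification of pairs.
\end{itemize}

\section{The connection between deletions and insertions}\label{sec:connection}

To make induction possible, we allow the two sequences to have different lengths.

\begin{theorem}\label{thm:connection}
For all sequences $\bm x,\bm y$ and all integers $k,m$ with $k+m=|\bm x|+|\bm y|$,
\[
|\Sub_k(\bm x,\bm y)|\le|\Sup_m(\bm x,\bm y)|.
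\]
In particular, (\ref{eq:main}) holds, and for all $n,N,t\ge1$:
\begin{itemize}
\item every $(n,q,N;\mathcal I_t)$-reconstruction code is an $(n,q,N;\mathcal D_t)$-reconstruction code;
\item $\rho(n,q,N;\mathcal D_t)\le\rho(n,q,N;\mathcal I_t)$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Induct on $|\bm x|+|\bm y|$. If $\bm x$ or $\bm y$ is empty, the left side is $0$ unless $k=0$, in which case it is $1$ and $\bm x\bm y\in\Sup_m(\bm x,\bm y)$. Otherwise write $\bm x=a\bm u$ and $\bm y=b\bm v$ with $a,b\in\Sigma_q$.

If $a\ne b$, a common subsequence cannot begin with both $a$ and $b$, and we have
\begin{alignat*}{3}
\Sub_k(\bm x,\bm y)&\subseteq{}&\Sub_k(\bm u,\bm y)&\ \cup\ {}&\Sub_k(\bm x,\bm v)&,\\
\Sup_m(\bm x,\bm y)&\supseteq{}&a\circ\Sup_{m-1}(\bm u,\bm y)&\ \sqcup\ {}&b\circ\Sup_{m-1}(\bm x,\bm v)&.
\end{alignat*}
If $a=b$, pick a symbol $c\ne a$. A common subsequence either begins with $a$ or does not, and we have
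\begin{alignat*}{3}
\Sub_k(\bm x,\bm y)&\subseteq{}&a\circ\Sub_{k-1}(\bm u,\bm v)&\ \cup\ {}&\Sub_k(\bm u,\bm v)&,\\
\Sup_m(\bm x,\bm y)&\supseteq{}&a\circ\Sup_{m-1}(\bm u,\bm v)&\ \sqcup\ {}&ca\circ\Sup_{m-2}(\bm u,\bm v)&.
\end{alignat*}
In both displays the lower union is disjoint, because its two parts have different first symbols. By induction, each part of the upper union is no larger than the part below it. This proves the inequality.

Taking $k=n-t$ and $m=n+t$ gives (\ref{eq:main}), and the two statements about codes follow from the definition.
\end{IEEEproof}

\begin{remark}
The two upper inclusions are used in \cite[Section 2]{SG26} to obtain a numerical bound, and the lower ones follow from the usual recursion for supersequences \cite{Lev01,Sala}. What makes them match is the prefix $ca$. Dropping a shared first symbol from both sequences leaves two symbols of the supersequence to spend. We spend one to record that the drop occurred, and the other to restore the dropped symbol to both sequences at once.
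\end{remark}

\section{The distinction between deletions and insertions}\label{sec:distinction}

The two redundancies compared in Theorem \ref{thm:connection} can be far apart.

\begin{theorem}\label{thm:distinction}
Fix $q,t\ge2$. There are integers
\[
N_{\mathcal D}=\frac{2(q-1)^{t-1}}{q^{t-1}(t-1)!}n^{t-1}+O(n^{t-2}),\qquad
N_{\mathcal I}=\frac{(q-1)^{t-1}}{(t-1)!}n^{t-1}+O(n^{t-2})
\]
such that $\rho(n,q,N_{\mathcal D};\mathcal D_t)\le\log q$ and $\rho(n,q,N_{\mathcal I};\mathcal I_t)=\log\log n+O(1)$ for all large $n$.
\end{theorem}

\subsection{Useful Conclusions}
The insertion part uses two published facts, both of which are also inputs in \cite{SG}. They are the size of an insertion ball \cite{Lev01} and the optimal redundancy for one insertion and two reads \cite{Cai,Chrisnata}:
\begin{gather}
|\mathcal I_j(\bm w)|=\sum_{i=0}^{j}\binom{|\bm w|+j}{i}(q-1)^i,\label{eq:ball}\\
\rho(n,q,2;\mathcal I_1)=\log\log n+O(1).\label{eq:one}
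\end{gather}
We also use the edit graph with forced matches, familiar from string comparison \cite{Myers}.

\begin{definition}
Given $\bm x,\bm y\in\Sigma_q^n$, form a directed graph on $[0,n]^2$ with the following edges out of $(i,j)$.
\begin{itemize}
\item If $i,j<n$ and $x_{i+1}=y_{j+1}$, the only edge is a \emph{match} to $(i+1,j+1)$, labelled $x_{i+1}$.
\item Otherwise there is a \emph{deletion} to $(i+1,j)$, labelled $x_{i+1}$, provided $i<n$, and an \emph{insertion} to $(i,j+1)$, labelled $y_{j+1}$, provided $j<n$. These are \emph{edits at position $i$}.
\end{itemize}
A path from $(0,0)$ to $(n,n)$ has equally many deletions and insertions. We call it an \emph{$s$-path} if it has $s$ of each. Let $\mathcal M_s\subseteq\Sigma_q^{n+s}$ be the set of sequences spelled by the labels of the $s$-paths.
\end{definition}

The edits of an $s$-path turn $\bm x$ into $\bm y$: an edit at position $i$ either deletes $x_{i+1}$ or inserts a symbol into the gap after the first $i$ symbols of $\bm x$. The next lemma is a path version of the decomposition by minimal common supersequences in \cite{SG26,Lin}.

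\begin{lemma}\label{lem:paths}
The number of $s$-paths equals $|\mathcal M_s|$ and is at most $\binom{2s}{s}$. For every $t\ge0$,
\[
\mathcal I_t(\bm x)\cap\mathcal I_t(\bm y)=\bigcup_{s=0}^{t}\ \bigcup_{\bm w\in\mathcal M_s}\mathcal I_{t-s}(\bm w).
\]
\end{lemma}

\begin{IEEEproof}
Edges out of one vertex have different labels, so different $s$-paths spell different sequences. Matches are forced, so an $s$-path is determined by which $s$ of its $2s$ edits are deletions.

Each $\bm w\in\mathcal M_s$ is a supersequence of $\bm x$ and of $\bm y$, which gives one inclusion. Conversely, start at $(0,0)$ and scan a common supersequence $\bm z$. Follow the edge labelled by the current symbol if there is one, and skip the symbol otherwise. The two coordinates then perform the greedy embeddings of $\bm x$ and $\bm y$ in $\bm z$. So the walk ends at $(n,n)$, and it spells a subsequence of $\bm z$.
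\end{IEEEproof}

\subsection{The Deletion Part of Theorem \ref{thm:distinction}}

\begin{IEEEproof}
As in \cite{SG}, let $\mathcal C$ consist of the sequences with at most $r=\lfloor(q-1)(n-1)/q\rfloor+1$ runs. Partition $\mathbb Z_q^n$ into the $q^{n-1}$ cosets of the subgroup generated by $(1,2,\dots,n)$. For each $i<n$, exactly one of the $q$ members of a coset has $x_i=x_{i+1}$. The average number of runs in each coset is therefore $1+(q-1)(n-1)/q$. Hence every coset meets $\mathcal C$, and the redundancy is at most $\log q$.

Write two distinct codewords as $\bm x=\bm ua\bm x'$ and $\bm y=\bm ub\bm y'$ with $a\ne b$. From a common subsequence, remove the longest prefix that is a subsequence of $\bm u$. What remains is a subsequence of both $a\bm x'$ and $b\bm y'$, and hence of $\bm x'$ or of $\bm y'$. Thus
\[
\mathcal D_t(\bm x)\cap\mathcal D_t(\bm y)\subseteq\mathcal D_{t-1}(\bm u\bm x')\cup\mathcal D_{t-1}(\bm u\bm y').
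\]
Both centers on the right have at most $r$ runs, and the outcome of $t-1$ deletions depends only on how many symbols each run loses. Each of the two balls thus has at most $\binom{r+t-2}{t-1}$ elements. Take $N_{\mathcal D}=2\binom{r+t-2}{t-1}+1$.
\end{IEEEproof}

\subsection{The Insertion Part of Theorem \ref{thm:distinction}}

\begin{IEEEproof}
Put $V_j=\sum_{i=0}^j\binom{n+t}{i}(q-1)^i$ and $E=\sum_{s=2}^t\binom{2s}{s}V_{t-s}=O(n^{t-2})$. For $\bm x\ne\bm y$ we have $\mathcal M_0=\varnothing$. Lemma \ref{lem:paths} and (\ref{eq:ball}) then give $\mathcal M_1=\mathcal I_1(\bm x)\cap\mathcal I_1(\bm y)$, $|\mathcal M_1|\le2$, and
\begin{equation}\label{eq:upper}
|\mathcal I_t(\bm x)\cap\mathcal I_t(\bm y)|\le|\mathcal M_1|\,V_{t-1}+E=O(n^{t-1}).
\end{equation}
This bound also holds for $t=1$, with $E=0$.

Take $N_{\mathcal I}=V_{t-1}+E+1$. If $|\mathcal M_1|\le1$, the intersection has fewer than $N_{\mathcal I}$ elements. If $\mathcal M_1$ has two elements $\bm w,\bm w'$, the intersection contains $\mathcal I_{t-1}(\bm w)\cup\mathcal I_{t-1}(\bm w')$. By (\ref{eq:upper}) for $\bm w,\bm w'$ and radius $t-1$, this union has $2V_{t-1}-O(n^{t-2})\ge N_{\mathcal I}$ elements when $n$ is large. So the $(n,q,N_{\mathcal I};\mathcal I_t)$-reconstruction codes are exactly the $(n,q,2;\mathcal I_1)$-reconstruction codes, and (\ref{eq:one}) applies.
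\end{IEEEproof}

\section{Constructions for two deletions or insertions}\label{sec:codes}

\begin{theorem}\label{thm:codes}
For fixed $q\ge2$ and $\mathcal B\in\{\mathcal D_2,\mathcal I_2\}$,
\[
\rho(n,q,N;\mathcal B)\le
\begin{cases}
3\log n+\log\log n+O(1),&\text{if }N=2;\\
2\log n+2\log\log n+O(1),&\text{if }N\in\{3,4\};\\
\log n+8\log\log n+O(1),&\text{if }N\ge5.
\end{cases}
\]
\end{theorem}

By Theorem \ref{thm:connection} and monotonicity in $N$, we only need to treat $\mathcal B=\mathcal I_2$ and $N\in\{2,3,5\}$.

\subsection{Characterization}
As in \cite{Cai,SG23,SG}, we exclude long periodic substrings. Put $L=\lceil\log n\rceil+6$, and let $\mathcal R\subseteq\Sigma_q^n$ consist of the sequences with no $p$-periodic substring of length $L$ for any $p\in[1,4]$. The excluded fraction is at most $n\sum_{p=1}^4q^{p-L}\le30n2^{-L}<1/2$, so $|\mathcal R|\ge q^n/2$.

The next lemma says that a large intersection forces the edits into few short intervals. It can be viewed as a quantitative form of the uniqueness argument in \cite[Section 3]{Alon}.

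\begin{lemma}\label{lem:clusters}
Let $\bm x\in\mathcal R$ and $\bm y\in\Sigma_q^n$ satisfy $\mathcal I_1(\bm x)\cap\mathcal I_1(\bm y)=\varnothing$ and $\mathcal I_2(\bm x)\cap\mathcal I_2(\bm y)\ne\varnothing$. Then there is $c\in[1,4]$ such that
\[
|\mathcal I_2(\bm x)\cap\mathcal I_2(\bm y)|\le2^{4-c}
\]
and $\bm y$ arises from $\bm x$ by two deletions and two insertions whose positions lie in $c$ intervals of the form $[i,i+23L]$, with $i\in[0,n]$.
\end{lemma}

\begin{IEEEproof}
By Lemma \ref{lem:paths}, there are no $0$-paths or $1$-paths, and $|\mathcal I_2(\bm x)\cap\mathcal I_2(\bm y)|$ is the number of $2$-paths, which is at most six. Mark the positions of all edits on all $2$-paths. Split these at most $24$ marks into clusters, cutting wherever consecutive marks differ by more than $L$. Let $c$ be the number of clusters. Each has diameter at most $23L$.

We claim that all $2$-paths meet between consecutive clusters. Let $i$ be the last mark of a cluster other than the final one. The positions $i+1,\dots,i+L$ are unmarked and smaller than $n$. So every $2$-path reaches a vertex $(i+1,i+1+\delta)$ with $|\delta|\le2$ and continues with $L$ matches. This gives $x_h=y_{h+\delta}$ for $h\in J=[i+2,i+L+1]$. If two $2$-paths had offsets $\delta$ and $\delta+p$ with $p\in[1,4]$, then $x_h=y_{h+\delta+p}=x_{h+p}$ whenever $h,h+p\in J$. This contradicts $\bm x\in\mathcal R$ and proves the claim.

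The $c-1$ common vertices cut every $2$-path into $c$ segments, one for each cluster. Corresponding segments can be exchanged between paths, and no path from $(0,0)$ to $(n,n)$ has fewer than four edits. Hence the number $e_g$ of edits in the $g$-th segment is the same for all $2$-paths. We have $e_g\ge1$ because the cluster contains a mark, and $\sum_ge_g=4$.

Since matches are forced, a segment is determined by the list of the kinds of its edits. Its endpoints fix the number of insertions minus the number of deletions, so the last kind is determined by the others. The number of $2$-paths is therefore at most $\prod_g2^{e_g-1}=2^{4-c}$.
\end{IEEEproof}

\subsection{Tools}
A graph of maximum degree $\Delta$ has a proper coloring with $\Delta+1$ colors, found greedily. For $N=5$ we also use the theorem of Tenengolts \cite{Ten}: $\Sigma_q^n$ can be partitioned into at most $qn$ classes, in each of which the single-insertion balls are pairwise disjoint.

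\subsection{Constructions}

\begin{IEEEproof}[Proof of Theorem \ref{thm:codes} for $N\in\{2,3\}$]
Join distinct $\bm x,\bm y\in\mathcal R$ if $|\mathcal I_2(\bm x)\cap\mathcal I_2(\bm y)|\ge N$, and fix $\bm x$. There are $O(n^2)$ sequences $\bm y$ with $\mathcal I_1(\bm x)\cap\mathcal I_1(\bm y)\ne\varnothing$. Every other neighbor satisfies Lemma \ref{lem:clusters}, with $c\le3$ if $N=2$ and with $c\le2$ if $N=3$.

For a given $c$, there are $O(n^cL^{4-c})$ choices for the four positions, and $O(1)$ choices for the kinds of the edits and the inserted symbols. So the maximum degree is $\Delta=O(n^3L)$ for $N=2$, and $\Delta=O(n^2L^2)$ for $N=3$. A largest color class is an $(n,q,N;\mathcal I_2)$-reconstruction code with at least $q^n/(2\Delta+2)$ codewords, as required.
\end{IEEEproof}

For $N=5$ all edits fall in one short window. As in \cite{SG23,Ye}, checks on short blocks then suffice.

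\begin{IEEEproof}[Proof of Theorem \ref{thm:codes} for $N=5$]
Put $W=24L$. Greedily choose a coloring $\chi:\Sigma_q^{2W}\to\mathbb Z_Q$, with $Q=O(W^4)$, in which distinct sequences related by two deletions and two insertions get different colors. Pad sequences on the right with zeros, and define
\[
B_j(\bm x)=\bm x_{[jW+1,(j+2)W]}\quad(0\le j\le n/W),\qquad
f_e(\bm x)=\sum_{j\equiv e\ (\mathrm{mod}\ 2)}\chi(B_j(\bm x))\quad(e=0,1).
\]
Partition $\mathcal R$ by the Tenengolts class and the values of $f_0$ and $f_1$. A largest part $\mathcal C$ has at least $q^n/(2qnQ^2)$ elements, so its redundancy is at most $\log n+8\log\log n+O(1)$.

Suppose that distinct $\bm x,\bm y\in\mathcal C$ satisfy $|\mathcal I_2(\bm x)\cap\mathcal I_2(\bm y)|\ge5$. Their single-insertion balls are disjoint, so Lemma \ref{lem:clusters} applies and gives $c=1$. If $[i,i+23L]$ is the resulting interval, all four edits take place inside the block with index $j=\lfloor i/W\rfloor$. Thus $\bm x$ and $\bm y$ agree outside this block, and $\chi(B_j(\bm x))\ne\chi(B_j(\bm y))$. The other blocks whose indices have the parity of $j$ are disjoint from it. Hence $f_{j\bmod2}(\bm x)\ne f_{j\bmod2}(\bm y)$, a contradiction.
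\end{IEEEproof}

\begin{remark}
Theorems \ref{thm:distinction} and \ref{thm:codes} give the full statements of \cite[Theorems 2 and 5]{SG}. The proofs there yield two further things that ours do not: finer explicit lower-order terms in $N_{\mathcal D}$ and $N_{\mathcal I}$, and two-error codes defined by explicit checks rather than by greedy coloring.
\end{remark}

\end{document}
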